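\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathcal Q}\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathbf W}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\por}{por}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\upor}{\overline{por}}
\DeclareMathOperator{\lpor}{\underline{por}}

\begin{document}
\title{The porosity spectra of fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hausdorff and packing dimensions of all level sets of the upper and lower porosity of a fractal percolation set $E\subset\R^d$ of dimension $s$. For the points of upper porosity at most $\frac12-\eps$, the drop in dimension is comparable to $\eps$ if $s>1$ and to $\eps^s\log^{d-1}(1/\eps)$ if $s<1$. If $s=1$, it is $\eps$ up to a power of the logarithm. For the points of lower porosity at least $\eps$, the drop is $\exp(-(\kappa+o(1))\eps^{-d})$. This answers several questions of Chen, Ojala, Rossi and Suomala.
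\end{abstract}
\maketitle

\section{Introduction}

Write $B(x,r)$ for closed and $U(x,r)$ for open balls. The relative size of the largest hole of a set $A\subset\R^d$ in $B(x,r)$ is
\[
\por(A,x,r)=\sup\{\varrho\ge0: B(y,\varrho r)\subset B(x,r)\setminus A\text{ for some }y\},
\]
where $\sup\varnothing=0$. Its upper and lower limits as $r\to0$ are the porosities $\upor(A,x)$ and $\lpor(A,x)$. For $x\in A$, both belong to $[0,\frac12]$.

We are concerned with these quantities for \emph{fractal percolation}. Fix integers $d\ge1$, $M\ge2$ and a number $M^{-d}<p<1$. Let $\QQ_n$ be the collection of closed $M$-adic cubes of side $M^{-n}$ in $[0,1]^d$. Keep every cube of level $n\ge1$ independently with probability $p$, and call a cube \emph{retained} if it and all its ancestors are kept. The unit cube is always kept. The limit set $E$ consists of the points that lie in a retained cube of every level. It is nonempty with probability $\sigma>0$, and then it almost surely has dimension $s=d+\log_Mp$.

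J\"arvenp\"a\"a, J\"arvenp\"a\"a and Mauldin \cite{JJM} conjectured that typical points of $E$ have upper porosity $\frac12$ and lower porosity $0$. Proofs were given by Berlinkov and J\"arvenp\"a\"a \cite{BJ} and by Chen, Ojala, Rossi and Suomala \cite{CORS}. The main result of \cite{CORS} is that the sets $\{\upor<\frac12-\eps\}$ and $\{\lpor>\eps\}$ have dimension at most $s-\delta$ for some $\delta(\eps)>0$. That paper also shows that both dimensions are positive for small $\eps$, and that $\inf_{x\in E}\upor(E,x)$ is a.s.\ a constant $c\in(0,\frac12)$ on non-extinction. Its authors ask for the best $\delta$ or its asymptotics, whether the exact level sets are as large as the sub- and superlevel sets, and whether the Hausdorff and packing dimensions agree \cite[Remark 13 and Section 5]{CORS}. For the Brownian graph, the dimensions of the level sets of upper porosity were found by Cox and Griffin \cite{CG}. See \cite{KT} for a recent survey of fractal percolation.

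In \eqref{beta} we define functions $\beta_u,\beta_l\colon[0,\frac12]\to[-\infty,s]$ as decreasing limits of logarithms of spectral radii of explicit finite matrices. Our first theorem identifies them as the porosity spectra. In it, $\dim$ stands for either Hausdorff or packing dimension.

\begin{theorem}\label{T1}
Almost surely on non-extinction, the range of $\upor(E,\cdot)$ on $E$ is $[c,\frac12]$, the range of $\lpor(E,\cdot)$ is $[0,\frac12]$, and simultaneously for all $\alpha$ in the respective intervals,
\begin{align*}
\dim\{x\in E:\upor(E,x)=\alpha\}&=\dim\{x\in E:\upor(E,x)\le\alpha\}=\beta_u(\alpha),\\
\dim\{x\in E:\lpor(E,x)=\alpha\}&=\dim\{x\in E:\lpor(E,x)\ge\alpha\}=\beta_l(\alpha).
\end{align*}
On these intervals, $\beta_u$ is strictly increasing and right continuous, and $\beta_l$ is strictly decreasing and left continuous.
\end{theorem}

The next two theorems give the size of the dimension drop. The constants in $\lesssim$ and $\asymp$, and those denoted by $C$, depend only on $d,M,p$.

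\begin{theorem}\label{T2}
As $\eps\to0$,
\[
s-\beta_u(\tfrac12-\eps)\asymp
\begin{cases}\eps&\text{if }s>1,\\ \eps^s\log^{d-1}(1/\eps)&\text{if }s<1.\end{cases}
\]
If $s=1$, then $\eps\log^{d-1}(1/\eps)\lesssim s-\beta_u(\frac12-\eps)\lesssim\eps\log^C(1/\eps)$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\Phi(t)=\PP(\dist(y,E)\le t\text{ for all }y\in[0,1]^d)$, let $b_d$ be the volume of the unit ball, and put $\kappa=b_d\liminf_{t\to0}t^d\log(1/\Phi(t))$. Then $0<\kappa<\infty$ and, as $\eps\to0$,
\[
s-\beta_l(\eps)=\exp\big(-(\kappa+o(1))\eps^{-d}\big).
\]
\end{theorem}

For comparison, the proofs in \cite{CORS} bound the drop in Theorem \ref{T2} from below by a multiple of $\eps^a/\log(1/\eps)$ with some $a>s$. They place the drop in Theorem \ref{T3} between $\exp(-C\eps^{-d})$ and $\exp(-\eps^{-d/2}/C)$.

In \cite[Remarks 12]{CORS} it is observed that $\{\lpor=\frac12\}$ has dimension at least $s-1$, and it is conjectured that $\{\lpor>\alpha\}$ has positive dimension for all $\alpha<\frac12$. The bound is sharp and the conjecture is true.

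\begin{theorem}\label{T4}
For every $0\le\alpha<\frac12$, we have $\beta_l(\alpha)>\beta_l(\frac12)=\max\{s-1,0\}$.
\end{theorem}

Section \ref{S2} contains the notation and the definition of the spectra. The theorems are proved in Section \ref{S3}, apart from an estimate for the number of cubes that a large hole can touch. That estimate occupies Section \ref{S4}. Section \ref{S5} records what remains open.

\section{Preliminaries}\label{S2}

\subsection{Trees and rays}
The position of a cube in its parent is its \emph{digit}, an element of $\{0,\dots,M-1\}^d$. The ancestors of $Q\in\QQ_n$ are denoted by $Q_0\supset\dots\supset Q_n=Q$. A \emph{ray} is an infinite nested sequence of cubes $Q_n\in\QQ_n$, and their common point is its \emph{endpoint}. A \emph{tree} is a set of rays that is closed in the product topology. Its \emph{limit set} is the set of their endpoints, and a cube is \emph{surviving} if one of them passes through it.

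The rays of retained cubes form a tree with limit set $E$. For cubes $Q\subset P$, let $E_P$ be the set of endpoints of its rays through $P$, and let $E_P^Q$ be the set of endpoints of those that pass through $P$ but not through $Q$. Put $E^Q=E^Q_{[0,1]^d}$. We say that $Q$ has a property \emph{in $P$} if it has that property for the subtree of $P$, rescaled to the unit cube.

Given the surviving cubes of levels up to $n$, the rescaled subtrees of those of level $n$ are independent, with law $\PP(\cdot\mid E\ne\varnothing)$. Under this law, every nonempty subset of $\QQ_1$ is the set of surviving children with positive probability.

\subsection{The Peyri\`ere measure}
Choose a uniformly random ray $(Q_n)$, with endpoint $x$. Keep its cubes, and keep all others independently with probability $p$. The resulting law $\PP^*$ goes back to \cite{KP} and was applied to porosity in \cite{BJ}. Let $\xi_j$ consist of the digit of $Q_j$ and the rescaled configurations in its siblings. The $\xi_j$ are i.i.d. If a property of $Q_n$ is determined by $\xi_1,\dots,\xi_n$, then
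\begin{equation}\label{spine}
\EE\#\{\text{retained }Q\in\QQ_n\text{ with the property}\}=M^{sn}\,\PP^*(Q_n\text{ has it}).
\end{equation}
For surviving cubes, the right side is multiplied by $\sigma$. In particular, expected numbers of retained cubes multiply when conditions are imposed on disjoint blocks of levels.

\subsection{Views and their matrices}
Let $R\ge1$ be an integer. The \emph{$R$-neighbourhood} of a surviving $Q\in\QQ_n$ is the collection of cubes $Q+M^{-n}k$ with $k\in\{-R,\dots,R\}^d$. The \emph{$R$-view} of $Q$ is the set $S$ of those $k$ for which this cube is surviving. Every subset containing $0$ occurs with positive probability once $M^n\ge2R+1$. Let $S^-$ denote the restriction of $S$ to an $(R-1)$-view. We note that
\begin{equation}\label{nbhd}
\begin{gathered}
\text{the $(R+1)$-neighbourhood of a child of $Q$ consists of}\\
\text{children of cubes in the $R$-neighbourhood of $Q$.}
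\end{gathered}
\end{equation}

Let $A_R(S,S')$ be the expected number of surviving children with view $S'$ of a surviving cube with view $S$. By \eqref{spine}, the views of $Q_n$ under $\PP^*$ form a Markov chain with transition matrix $M^{-s}A_R$. A \emph{path} is a sequence of views whose consecutive entries in $A_R$ are positive. The views along a ray of any tree form a path. Conversely, every infinite path can be realised from some level on, by building a tree level by level.

For a family $\CC$ of $R$-views, let $A_\CC$ be the corresponding principal submatrix and $\rho(\CC)$ its spectral radius, with $\rho(\varnothing)=0$. Call $\CC$ irreducible if $A_\CC$ is. We use the following parts of Perron--Frobenius theory. If $\rho(\CC)>0$, then some irreducible subfamily has the same spectral radius. If $\CC$ is irreducible, then its proper subfamilies have strictly smaller spectral radius, and $A_\CC^N(S,S)^{1/N}\to\rho(\CC)$ along multiples of the period. Restriction $S\mapsto S^-$ maps the chain of $R$-views to that of $(R-1)$-views. Hence it preserves irreducibility and does not decrease $\rho$. Define
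\begin{align*}
\UU_R(\alpha)&=\{S:\por(S,0,r)\le\alpha+2\sqrt d/r\text{ for all }0<r\le R\},\\
\LL_R(\alpha)&=\{S:\por(S,0,r)\ge\alpha-2\sqrt d/r\text{ for all }0<r\le R\}.
\end{align*}
Restriction maps $\UU_{R+1}(\alpha)$ into $\UU_R(\alpha)$, and likewise for $\LL$, so we have the decreasing limits
\begin{equation}\label{beta}
\beta_u(\alpha)=\lim_{R\to\infty}\log_M\rho(\UU_R(\alpha)),\qquad
\beta_l(\alpha)=\lim_{R\to\infty}\log_M\rho(\LL_R(\alpha)).
\end{equation}
Clearly $\beta_u(\frac12)=\beta_l(0)=s$. Since there are finitely many $R$-views,
\begin{equation}\label{stable}
\UU_R(\alpha+\eta)=\UU_R(\alpha),\qquad\LL_R(\alpha-\eta)=\LL_R(\alpha)\qquad\text{for small }\eta>0 .
\end{equation}
Thus $\beta_u$ is nondecreasing and right continuous, and $\beta_l$ is nonincreasing and left continuous.

If $A'\cap B(x,r)$ lies within distance $h$ of $A$, then shrinking a hole shows that
\begin{equation}\label{pert}
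\por(A',x,r)\ge\por(A,x,r)-h/r.
\end{equation}
So if a tree has limit set $A$, and $x$ lies in a cube of level $n$ with $R$-view $S$, then
\begin{equation}\label{view}
|\por(A,x,rM^{-n})-\por(S,0,r)|\le\sqrt d/r\qquad(0<r\le R).
\end{equation}
In particular, with $\eps_R=3M\sqrt d/R$,
\begin{equation}\label{back}
S\in\UU_R(\alpha)\ \Longrightarrow\ \por(A,x,r)\le\alpha+\eps_R\ \text{ for }RM^{-n-1}\le r\le RM^{-n},
\end{equation}
and symmetrically for $\LL_R(\alpha)$.

\section{Proofs of Theorems \ref{T1}--\ref{T4}}\label{S3}

\subsection{Outline of the method}
As in \cite{CORS}, we compare the exceptional sets with branching processes. Using views as types makes the comparison exact in the limit. The passage to level sets rests on strict monotonicity of the spectra, which Perron--Frobenius theory reduces to a deterministic construction.

The drop $s-\beta$ is an escape rate for the sequence $(\xi_j)$. As for dynamical systems with small holes (compare \cite{FP}), it is governed by the probability that the porosity condition fails on one scale. For upper porosity, this leads to counting the cubes that a large empty ball can touch.

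\subsection{Preparations}
Put
\[
\lambda_u(\alpha)=\inf_k\liminf_{n\to\infty}-\tfrac1n\log_M\PP^*\big(\por(E,x,r)\le\alpha\text{ for all }r\in[M^{-n},M^{-k}]\big),
\]
and define $\lambda_l(\alpha)$ in the same way with $\ge\alpha$.

\begin{lemma}\label{rate}
For all $R$ and $\alpha$,
\begin{align*}
s-\lambda_u(\alpha)&\le\beta_u(\alpha)\le\log_M\rho(\UU_R(\alpha))\le s-\lambda_u(\alpha+\eps_R),\\
s-\lambda_l(\alpha)&\le\beta_l(\alpha)\le\log_M\rho(\LL_R(\alpha))\le s-\lambda_l(\alpha-\eps_R).
\end{align*}
\end{lemma}

\begin{proof}
If $M^k\ge2R+1$, the chain of views stays in a family $\CC$ from time $k$ to time $n$ with probability $(M^{-s}\rho(\CC)+o(1))^n$. The left inequalities now follow from \eqref{view}, since the conditions defining $\UU_R$ and $\LL_R$ are void for $r\le1$. The right ones follow from \eqref{back}.
\end{proof}

\begin{lemma}\label{strict}
Let $0\le\alpha<\alpha'\le\frac12$. If $\beta_u(\alpha)>-\infty$, then $\beta_u(\alpha)<\beta_u(\alpha')$. If $\beta_l(\alpha')>-\infty$, then $\beta_l(\alpha')<\beta_l(\alpha)$.
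\end{lemma}

\begin{proof}
Fix $\gamma$ and $R$ with $\alpha+2\eps_R<\gamma<\alpha'-2\eps_R$.

Take an irreducible $\CC\subset\UU_R(\alpha)$ of maximal spectral radius, and a tree with a ray $(Q_n)$ whose views lie in $\CC$ for $n\ge k$. Let $A$ be the limit set, $x$ the endpoint and $r_0=RM^{-k}$. By \eqref{back}, $\por(A,x,r)\le\alpha+\eps_R$ for $r\le r_0$.

Let $F$ be the union of the surviving cubes of level $k$. Choose $r_2<M^{-k}/2$ so small that $F\cap B(x,r_2)$ is a union of radii, and then $r_1>0$ with $(1-r_1/r_2)/2>\gamma$. For $t\in[r_1,r_2]$, form a new tree from the old rays ending in $B(x,r_1)$, together with all rays that pass through a surviving cube of level $k$ and end outside $U(x,t)$. Its limit set is
\[
A_t=(A\cap B(x,r_1))\cup(F\setminus U(x,t)).
\]
This set is continuous in $t$ in the Hausdorff metric, and constant inside $U(x,r_1)$. By \eqref{pert}, $\sup_{r\le r_0}\por(A_t,x,r)$ is continuous in $t$. It is less than $\gamma$ at $r_1$, since $A_{r_1}\supset A$, and it exceeds $\gamma$ at $r_2$. Fix $t$ at which it equals $\gamma$.

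The view of $Q_n$ is unchanged for $n=k$ and for all large $n$. By \eqref{view}, the new views for $n\ge k$ lie in $\UU_R(\gamma)$. By \eqref{back}, they do not all lie in $\CC$. So $\CC$ is a proper subfamily of an irreducible family in $\UU_R(\gamma)$, and Lemma \ref{rate} gives
\[
\beta_u(\alpha)\le\log_M\rho(\CC)<\log_M\rho(\UU_R(\gamma))\le\beta_u(\alpha').
\]

For lower porosity, start in the same way from $\CC\subset\LL_R(\alpha')$, so that $\por(A,x,r)\ge\gamma$ for $r\le r_0$. Let $Y=B(ae_1,a+1)\setminus U(ae_1,a)$, where $a/(2a+1)=\gamma$. Then $\por(Y,0,r)$ equals $\frac12$ for $r\le2a$ and $\max\{a,(r-1)/2\}/r$ for $r\ge2a$. Its minimum is $\gamma$, attained at $r=2a+1$. Let $\delta<r_0$ be so small that $B(x,\delta)$ meets only those cubes of level $k$ that contain $x$. The new tree consists of
\begin{itemize}
\item the old rays ending outside $U(x,\delta)$;
\item rays ending at points $z_1,\dots,z_J\ne x$, one in the interior of each surviving cube of level $k$ that contains $x$;
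\item all rays ending in $(x'+tY)\setminus U(x',t')$, where $x'$ is interior to $Q_k$ and $x'-x$ is a nonzero $M$-adic rational vector;
\item the translates by $x'-x$ of the old rays ending in $B(x,t'')$.
\end{itemize}
Here a ray is translated by translating its cubes of large level. We choose $\delta,|z_1-x|,\dots,|z_J-x|,|x'-x|,t,t',t''$ in this order, each sufficiently small in terms of the earlier choices.

For every $r\le r_0$, the part of the new limit set $A'$ in $B(x',r)$ then lies within distance $\eps_Rr$ of one of the following sets: $A+x'-x$ if $r<t'$ or $r\ge\delta/2$, the shell $x'+tY$ if $t'\le r<|z_J-x'|$, and some $\{x',z_i\}$ otherwise. By \eqref{pert}, $\por(A',x',r)\ge\gamma-\eps_R$ for $r\le r_0$. Also $\por(A',x',(2a+1)t)\le\gamma+\eps_R$. The translate of $(Q_n)$ has the old views at level $k$ and at all large levels. As before, $\CC$ is a proper subfamily of an irreducible family in $\LL_R(\gamma-\eps_R)$, and hence $\beta_l(\alpha')<\beta_l(\gamma-2\eps_R)\le\beta_l(\alpha)$.
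\end{proof}

A \emph{tower} is a sequence $(\CC_R,S_R)_{R\ge1}$ in which $\CC_R$ is an irreducible family of $R$-views, $\rho(\CC_R)>1$, $S_R\in\CC_R$ and $S_{R+1}^-=S_R$. A ray \emph{follows} the tower if there are $\ell_1<\ell_2<\cdots$ such that its $R$-views at the levels in $(\ell_R,\ell_{R+1}]$ lie in $\CC_R$.

\begin{lemma}\label{measure}
Almost surely on non-extinction, the following holds for every tower. The endpoints of the rays following it carry a nonzero measure that vanishes on all sets of Hausdorff dimension less than $\inf_R\log_M\rho(\CC_R)$.
\end{lemma}

\begin{proof}
Choose $N_R$ such that
\[
(2R+1)^{-d}A_\CC^{N_R}(S,S)\ge\max\{2,\rho(\CC)^{(1-1/R)N_R}\}
\]
for all irreducible families $\CC$ of $R$-views with $\rho(\CC)>1$ and all $S\in\CC$. Let $R(0)=R(1)=1$, and let $R(g)$ increase to infinity in steps of at most one. We make the increase so slow that $N_{R(g)}=o(g)$ and the number $J_g$ of initial segments of towers of length $R(g)$ is $e^{o(g)}$.

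Fix a large $K$. The number of surviving cubes tends to infinity. So there is a.s.\ a first level $n_0$ at which every $1$-view is the view of $K$ cubes with disjoint $1$-neighbourhoods. Condition on the surviving cubes up to level $n_0$, and put $n_g=n_{g-1}+N_{R(g)}$.

Given a tower, let generation $0$ consist of the $K$ cubes with view $S_1$. For $Q$ in generation $g-1$ and $R=R(g)$, select the surviving descendants of $Q$ of level $n_g$ such that
\begin{itemize}
\item their view is $S_R$, and their ancestors of levels in $(n_{g-1},n_g]$ have views in $\CC_R$;
\item their position in $Q$ lies in a fixed residue class of $\Z^d$ modulo $2R+1$, chosen to maximise the expected number $m_g$ of selected cubes.
\end{itemize}
By \eqref{nbhd} and induction, the cubes of generation $g$ have disjoint $R(g)$-neighbourhoods, and the selection below each of them depends only on the subtrees in its neighbourhood. Thus the offspring numbers in a generation are conditionally independent. Since $S_R^-=S_{R-1}$, \eqref{nbhd} also gives $m_g\ge\max\{2,\rho(\CC_R)^{(1-1/R)N_R}\}$, including at the steps where $R(g)$ increases.

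Put $\mu_g=m_1\cdots m_g$. Let $\nu_g$ be a measure on rays that gives mass $1/\mu_g$ to each cube of generation $g$. For a signed measure $\nu$, let $\|\nu\|_g^2=\sum_{Q\in\QQ_{n_g}}\nu(Q)^2$, with $n_{-1}=0$. Adding conditional variances gives
\[
\EE\|\nu_h-\nu_{h-1}\|_g^2\le KM^{dN_{R(h)}}/\mu_h\qquad(-1\le g<h).
\]
Let $c_h=h^3J_hM^{dN_{R(h)}}=e^{o(h)}$. By Markov's inequality and a union bound, with probability at least $1-4K^{-1/2}$ we have
\[
\|\nu_h-\nu_{h-1}\|_g^2\le K^{3/2}c_h/\mu_h\quad\text{for all towers and all }-1\le g<h.
\]
Recall that $\mu_h\ge2^{h-g}\mu_g$. On this event, $\nu_h$ therefore converges to a measure $\nu$ of mass $K+O(K^{3/4})>0$ with $\|\nu\|_g^2\le e^{o(g)}/\mu_g$. It is carried by rays following the tower.

The pairs of rays whose endpoints are within distance $M^{-n_g}$ have $\nu\times\nu$ measure $O(\|\nu\|_g^2)$. Hence the image of $\nu$ in $\R^d$ has finite $t$-energy if $\sum_gM^{tn_{g+1}}\|\nu\|_g^2<\infty$. This holds for $0<t<\inf_R\log_M\rho(\CC_R)$. A measure of finite $t$-energy vanishes on sets of dimension less than $t$. It remains to let $K\to\infty$.
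\end{proof}

Finally we state the counting estimate. Put $h(A,\theta)=\sup_{z\in A}\theta\cdot z$, with $h(\varnothing,\theta)=-\infty$, and let $\Theta=\{1\}\times[-1,1]^{d-1}$. A retained cube $Q\in\QQ_n$ is \emph{extreme} if $h(E^Q,\theta)\le h(Q,\theta)$ for some $\theta\ne0$. It is \emph{exposed} if, for some $\theta\in\Theta$,
\begin{equation}\label{exposed}
h(E^Q_{Q_j},\theta)\le h(Q,\theta)+\tfrac18M^{-n}+\tfrac18M^{-2j-1}\qquad\text{for all }0\le j<n.
\end{equation}
The last term allows for the curvature of a ball. Let $v_n$ and $u_n$ be the expected numbers of extreme and exposed cubes of level $n$, respectively. By symmetry, $v_n\le2du_n$.

\begin{proposition}\label{count}
For $n\ge2$, we have $v_n\gtrsim M^{(s-1)n}+n^{d-1}$. Moreover, $u_n\lesssim M^{(s-1)n}$ if $s>1$, $u_n\lesssim n^{d-1}$ if $s<1$, and $u_n\lesssim n^C$ if $s=1$.
\end{proposition}

\subsection{The spectra and their asymptotics}

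\begin{proof}[Proof of Theorem \ref{T1}]
Fix a family $\CC$ of $R$-views and a level $k$. Consider the rays whose views lie in $\CC$ from level $k$ on. The expected number of cubes of level $n$ on these rays is at most $(\rho(\CC)+o(1))^n$. By the Borel--Cantelli lemma, a.s.\ there are no such rays if $\rho(\CC)<1$, and otherwise their endpoints have upper box dimension at most $\log_M\rho(\CC)$. There are only countably many pairs $(\CC,k)$.

If $\upor(E,x)\le\alpha$, then by \eqref{view} the views along a ray ending at $x$ eventually lie in $\UU_R(\alpha)$. So a.s., for all $\alpha$, the set $\{\upor\le\alpha\}$ is empty if $\beta_u(\alpha)<0$, and has packing dimension at most $\beta_u(\alpha)$ otherwise.

Now let $\beta=\beta_u(\alpha)\ge0$. Then $\rho(\UU_R(\alpha))>1$ for every $R$; when $\beta=0$, this follows from \eqref{stable} and Lemma \ref{strict}. Consider the pairs $(\CC,S)$ with $S\in\CC\subset\UU_R(\alpha)$, where $\CC$ is irreducible, $\rho(\CC)>1$ and $\rho(\CC)\ge M^\beta$. For each $R$ they form a nonempty finite set, and restriction maps the set for $R+1$ into that for $R$. K\"onig's lemma provides a tower of such pairs.

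By \eqref{back}, the measure given by Lemma \ref{measure} is carried by $\{\upor\le\alpha\}$. For $\alpha'<\alpha$, the set $\{\upor\le\alpha'\}$ is empty or has dimension less than $\beta$, by Lemma \ref{strict}, so it has measure zero. Thus the measure is carried by $\{\upor=\alpha\}$. This set is therefore nonempty and has Hausdorff dimension at least $\beta$. It follows that the range of $\upor(E,\cdot)$ is $\{\beta_u\ge0\}$. By right continuity this is a closed interval, and so it equals $[c,\frac12]$.

The same proof applies to lower porosity. A point of $E$ with maximal first coordinate has lower porosity $\frac12$. Hence $\beta_l(\frac12)\ge0$ and the range is $[0,\frac12]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $u_n^*=M^{-sn}u_n$ and $v_n^*=M^{-sn}v_n$. By Proposition \ref{count}, both decay exponentially. In view of that proposition and Lemma \ref{rate}, it suffices to bound $\lambda_u(\frac12-\eps)$ above by a multiple of $u_n^*$ and below by a multiple of $v_n^*$, in each case for some $n=\log_M(1/\eps)+O(1)$.

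Suppose that $\por(E,x,r)>\frac12-\eps$, where $\eps<\frac14$. Then $E$ misses a ball $B(y,\varrho)$ with $\varrho=(\frac12-\eps)r$ and $\varrho<|y-x|\le\varrho+2\eps r$. Let $\theta=(y-x)/|y-x|_\infty$. Expanding $|z-y|^2>\varrho^2$ gives
\[
\theta\cdot(z-x)\le2\sqrt d\,\big(|z-x|^2/r+\eps r\big)\qquad(z\in E).
\]
Put $C_0=16Md^{3/2}$, and let $n$ be maximal with $16\sqrt dMC_0\eps\le M^{-n}$. Let $X_j$ be the event that $Q_{j+n}$ is exposed in $Q_j$, up to a symmetry of the cube. Comparing with \eqref{exposed}, we obtain
\begin{equation}\label{touch}
\por(E,x,r)>\tfrac12-\eps\text{ for some }r\in[C_0M^{-j},C_0M^{1-j}]\ \Longrightarrow\ X_j .
\end{equation}
The event $X_j$ depends only on $\xi_{j+1},\dots,\xi_{j+n}$, and $\PP^*(X_j)\le2du_n^*$. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} says the following. If each of $N$ events has probability at most $a(1-a)^D$ and is jointly independent of all but $D$ of the others, then none of them occurs with probability at least $(1-a)^N$. For large $n$ it applies with $a=4du_n^*$ and $D=2n$. Hence $\lambda_u(\frac12-\eps)\lesssim u_n^*$.

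For the other bound, let $n$ be minimal with $\sqrt dM^{-n}\le\eps$. Let $Y_{j,k}$ be the event that $Q_{j+k}$ is extreme in $Q_j$; its probability is $v_k^*$. Let $I_j$ be the event that no sibling of $Q_{j-2}$, $Q_{j-1}$ or $Q_j$ is kept and $\dist(Q_j,\partial Q_{j-3})>M^{-j}$. It has a fixed positive probability and is independent of $Y_{j,n}$. On $I_j\cap Y_{j,n}$, the set $E\cap B(x,M^{-j})$ lies in a half-space whose boundary is within $\sqrt dM^{-j-n}$ of $x$. Thus $\por(E,x,M^{-j})>\frac12-\eps$.

Let $Z$ count the $j\in[3,n+2]$ for which $I_j\cap Y_{j,n}$ occurs. For $1\le k\le n$, the event $Y_{j+k,n}$ implies $Y_{j+n,k}$, which is independent of $Y_{j,n}$. Therefore
\[
\EE^*Z\gtrsim nv_n^*,\qquad\EE^*Z^2\le nv_n^*\Big(1+2\sum_kv_k^*\Big)\lesssim nv_n^*,
\]
and so $\PP^*(Z>0)\gtrsim nv_n^*$. Since $Z$ depends only on $\xi_1,\dots,\xi_{2n+2}$, we can repeat this independently on consecutive blocks of $2n+2$ levels. This gives $\lambda_u(\frac12-\eps)\gtrsim v_n^*$.
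\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We use Harris' inequality: under a product measure, increasing events are positively correlated, and so are decreasing events.

Let $\Phi_0(t)$ be the probability that $E$ meets every closed ball of radius $t$ in the open unit cube. Let $k=k(t)$ be minimal with $\sqrt dM^{-k}\le t$. Requiring in addition that the $O(t^{1-d})$ cubes of level $k$ within distance $t$ of the boundary survive, we get
\[
\Phi_0(t)\ge\Phi(t)\ge\Phi_0(t)(\sigma p^k)^{O(t^{1-d})}.
\]
So $\Phi_0$ defines the same $\kappa$ as $\Phi$. Requiring all cubes of level $k$ to survive gives $\Phi(t)\ge(\sigma p^2)^{M^{dk}}$. If $j\ge1$ and $M^{-j}>2t$, then $\Phi_0(t)\le p^{M^{dj}}$. Hence $0<\kappa<\infty$. By Lemma \ref{rate}, it remains to show that $\eps^d\log\lambda_l(\eps)\to-\kappa$. Fix $0<\eta<1$.

Condition on the ray. Suppose that $\por(E,x,r')<\eps$ for some $r'\in[r,(1+\eta)r]$. Then $E$ meets every ball of radius $(1+\eta)\eps r$ in $B(x,r)$. Choose $\ell$ with $M^{-\ell}\asymp\sqrt\eps\,r$. The ball $B(x,r)$ contains $(1-o(1))b_d(rM^\ell)^d$ grid cubes of side $M^{-\ell}$ off the ray. In each of them, the event defining $\Phi_0((1+\eta)\eps rM^\ell)$ must occur. Uniformly in $x$ and $r\le1$, this has probability at most
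\[
\exp\big(-(\kappa-o(1))(1+\eta)^{-d}\eps^{-d}\big).
\]
The complementary events are decreasing, and $O(n/\eta)$ values of $r$ suffice to cover $[M^{-n},1]$. Harris' inequality, followed by $\eta\to0$, gives $\limsup\eps^d\log\lambda_l(\eps)\le-\kappa$.

Conversely, fix $t<\eta$ with $b_dt^d\log(1/\Phi(t))\le\kappa+\eta$, and let $k=k(t)$. Choose $\ell$ so that $r=(1+\eta)tM^{-\ell}/\eps\in(\frac1{8M},\frac18]$. Consider the event that
\begin{itemize}
\item $Q_\ell\subset[\frac14,\frac34]^d$ and all cubes of level $\ell$ are retained;
\item all subcubes of $Q_\ell$ of level $\ell+k$ survive;
\item the event defining $\Phi(t)$ occurs in every other cube of level $\ell$ within distance $r$ of $Q_\ell$.
\end{itemize}
It depends only on $\xi_1,\dots,\xi_{\ell+k}$, and it implies $\por(E,x,r)<\eps$. Since $M^\ell\lesssim t/\eps$, its probability is at least
\[
c_t\,p^{2M^{d\ell}}\Phi(t)^{(1+o(1))b_d(rM^\ell)^d}\ge\exp\big(-(\kappa+C\eta+o(1))\eps^{-d}\big),
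\]
where $c_t>0$ does not depend on $\eps$. We repeat this on disjoint blocks of $\ell+k=O(\log(1/\eps))$ levels and let $\eta\to0$. This gives $\liminf\eps^d\log\lambda_l(\eps)\ge-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $n=n(\eps)$ be as in \eqref{touch}. The events $X_0,X_n,X_{2n},\dots$ are independent, so $\lambda_l(\frac12-\frac\eps2)\ge-\frac1n\log_M(2du_n^*)$. Lemma \ref{rate} gives $\beta_l(\frac12)\le\frac1n\log_M(2du_n)$. By Proposition \ref{count}, the right side tends to $\max\{s-1,0\}$ as $\eps\to0$.

We already know that $\beta_l(\frac12)\ge0$. With $\PP^*$-probability $M^{-n}$, the cube $Q_n$ touches the face $\{z_1=1\}$. The views up to level $n$ are then contained in $\{k_1\le0\}$, so they belong to $\LL_R(\frac12)$. Hence $\beta_l(\frac12)\ge s-1$. The strict inequality follows from Lemma \ref{strict}.
\end{proof}

\section{Counting exposed cubes}\label{S4}

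This section proves Proposition \ref{count}. The factor $n^{d-1}$ arises as follows. At each level, the directions $\theta$ are divided up according to which child contains the maximiser of $\theta\cdot z$. We compare these dependent subdivisions with $n$ independent ones, which cut $\Theta$ into about as many pieces as $n$ hyperplanes would.

\subsection{A resampling lemma}
Put $m=pM^{d-1}=M^{s-1}$, and write $z=(z_1,z')$ with $z'\in\R^{d-1}$. We often omit $\theta$ from $h(A,\theta)$. A cube of positive level is \emph{outer} if the first coordinate of its digit is $M-1$, and \emph{inner} otherwise. A retained cube has on average $m$ retained outer children. For $Q\in\QQ_n$, put $\bar h(Q)=h(Q)+\frac14M^{-n}$. A retained cube $Q$ is \emph{$\theta$-high} if $h(E^Q,\theta)\le\bar h(Q,\theta)$. Its ancestors are then $\theta$-high too.

Fix tolerances $0\le\eta_j\le\frac1{4M}$. For a surviving $Q\in\QQ_n$, let
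\[
\omega(Q)=\{\theta\in\Theta:h(E_{Q_j}^{Q_{j+1}})\le h(E_{Q_{j+1}})+\eta_jM^{-j}\text{ for all }0\le j<n\}.
\]
For a retained $Q$, define $\omega^+(Q)$ in the same way, with $\max\{h(E^Q_{Q_{j+1}}),\bar h(Q)\}$ in place of $h(E_{Q_{j+1}})$. Then $\omega(Q)\subset\omega^+(Q)\subset\omega^+(Q_i)$ for $i\le n$, and $\omega^+(Q)$ does not depend on the subtree of $Q$. Sums involving $\omega$ run over surviving cubes, and sums involving $\omega^+$ run over retained cubes.

\begin{lemma}\label{resample}
For every nonnegative increasing function $\phi$ of closed subsets of $\Theta$,
\begin{equation}\label{res}
\EE\sum_{Q\in\QQ_n}\phi(\omega^+(Q))\le C\sum_{i=0}^nm^{n-i}\,\EE\sum_{Q\in\QQ_i}\phi(\omega(Q)).
\end{equation}
For fixed $\theta\in\Theta$, the expected number of $\theta$-high inner cubes of level $n$ is at most $C$, and that of all $\theta$-high cubes is at most $C\sum_{i=0}^nm^i$.
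\end{lemma}

\begin{proof}
Let $Q\in\QQ_n$ be retained and inner, and let $Q'=Q+M^{-n}e_1$. Call $Q'$ \emph{tall} if $E_{Q'}$ has a point within $\ell^1$-distance $\frac12M^{-n}$ of each corner of $Q'$. This has a fixed probability $c_0>0$, and it implies $h(E_{Q'})\ge h(Q)+\frac12M^{-n}$ on $\Theta$.

Resample the state of $Q'$ and its subtree, and suppose that the result is tall. Let $\theta$ belong to the old $\omega^+(Q)$. Then the old value of $\max\{h(E^Q_{Q_{n-1}}),\bar h(Q)\}$ is at most $h(Q)+\frac12M^{-n}$, and hence at most the new $h(E_{Q'})$. So $\theta$ belongs to the new $\omega(Q')$. Likewise, if $Q$ was $\theta$-high, then $Q'$ becomes the only cube of level $n$ with $h(E_{Q'})=h(E)$.

Resampling preserves the law, and $Q\mapsto Q'$ is injective. Thus the inner cubes contribute at most $c_0^{-1}\EE\sum_{\QQ_n}\phi(\omega(Q))$ to the left side of \eqref{res}, and on average at most $c_0^{-1}$ of them are $\theta$-high. For a general $Q$, pass to its last inner ancestor $Q_i$, with $i=0$ if there is none. Independently of the configuration outside $Q_i$, on average $m^{n-i}$ retained cubes $Q$ correspond to a retained $Q_i$.
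\end{proof}

\subsection{The case $s>1$}
Let $Q\in\QQ_n$ satisfy \eqref{exposed}, let $x\in Q$ maximise $\theta\cdot x$, and let $Q_i$ be the last inner ancestor, with $i=0$ if there is none. Fix a large $\ell$. Consider the blocks of levels $(j,j+\ell]\subset(\ell,i]$ with $j$ a multiple of $\ell$.

Choose $\tilde\theta$ from a fixed finite net of $\Theta$ with $|\theta-\tilde\theta|_1\le M^{-\ell}/16$. By \eqref{exposed}, in every block $Q_{j+\ell}$ is $\tilde\theta$-high in $Q_j$. By Lemma \ref{resample}, this leaves on average at most $Cm^\ell$ choices per block.

The blocks with $j\ge i/2$ satisfy a further condition. Let $Q_k$ be the last inner cube of the block, with $k=j$ if there is none. The cubes reached from $Q_k$ through outer children form a $(d-1)$-dimensional fractal percolation on a face of $Q_k$. It is supercritical, because $m>1$. If $k<i$ and $z$ is in its limit set, then $z_1\ge x_1+M^{-i}$. So \eqref{exposed} gives
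\[
\theta'\cdot(z'-x')\le-M^{-i}+\tfrac18M^{-n}+\tfrac18M^{-2k-1}<0 .
\]
Let $\vartheta$ be a point of a fixed finite net of $\{|\vartheta|_\infty=1\}\subset\R^{d-1}$ within $\ell^1$-distance $M^{-\ell}/4$ of $\theta'/|\theta'|_\infty$. If $\theta'=0$, there is no such $z$, and we take any $\vartheta$. Then $Q_{j+\ell}$ is $\vartheta$-high for the percolation on the face. This is trivially true also when $k=i$.

We apply Lemma \ref{resample} to $Q_k$ in $Q_j$, and then in dimension $d-1$ to the face. Summing over $k$, such a block leaves on average at most $C\ell^2\max\{1,m/M\}^\ell$ choices. Fix $\ell$ so large that the product of the bounds for the two kinds of blocks is at most $m^{2\ell}/2$. There are $i/(2\ell)+O(1)$ blocks of each kind, and $\tilde\theta,\vartheta$ are the same for all of them. Hence
\[
u_n\lesssim\sum_{i=0}^n2^{-i/(2\ell)}m^i\,m^{n-i}\lesssim m^n .
\]

\subsection{The case $s<1$}
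Let $w_n$ be the expected number of cubes of level $n$ that are $\theta$-high for some $\theta\in\Theta$. If $Q$ is such a cube and $j+\ell<n$, then $Q_{j+\ell}$ is $\tilde\theta$-high in $Q_j$, with $\tilde\theta$ as above. Lemma \ref{resample} gives $w_n\le C_\ell C^{n/\ell}$ for every $\ell$, so
\begin{equation}\label{subexp}
w_n\le e^{o(n)}.
\end{equation}
Also, for any fixed hyperplane $H$,
\begin{equation}\label{slab}
\EE\#\{\text{retained }Q\in\QQ_k:\dist(Q,H)\le CM^{-k}\}\lesssim m^k .
\end{equation}

An \emph{$\eta$-cover} is a copy of the random family
\[
W_P=\{\theta\in\Theta:h(E_P,\theta)\ge h(E,\theta)-\eta\},\qquad P\in\QQ_1,
\]
under $\PP(\cdot\mid E\ne\varnothing)$. Its union is $\Theta$. For a list $\WW=(W^1,\dots,W^t)$ of covers, let $N(\omega;\WW)$ be the number of tuples $(P_1,\dots,P_t)$ with $\omega\cap\bigcap_lW^l_{P_l}\ne\varnothing$. The increment caused by one more cover is
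\begin{multline*}
D(\omega;\WW,W)=N(\omega;\WW,W)-N(\omega;\WW)\\
=\sum_{(P_l)}\Big(\#\Big\{P:\omega\cap W_P\cap\bigcap_lW^l_{P_l}\ne\varnothing\Big\}-1\Big)_+ .
\end{multline*}
It is nonnegative and increasing in $\omega$.

The next lemma adapts the familiar way of counting the cells of a hyperplane arrangement by their lowest points, see \cite[Section 6.1]{Mat}.

\begin{lemma}\label{iid}
Let $s<1$, and let $\WW$ consist of $t$ independent covers with tolerances $\eta_1,\dots,\eta_t\in[\eta,1]$, where $\eta>0$. For every $\delta>0$,
\[
\EE N(\Theta;\WW)\le C_\delta\big((1+t)^{d-1}+(1+t)^{d-2}\eta^{-\delta}\big)\prod_l(1+C\eta_l^{1-s}).
\]
\end{lemma}

\begin{proof}
Let $F^l$ be the limit set defining $W^l$, and let $k_l\ge1$ be minimal with $dM^{-k_l}\le\eta_l$. For a surviving $P\in\QQ_1$ of the $l$th tree, let $X^l_P$ be the set of centres of its surviving descendants of level $k_l$. Then $|h(X_P^l)-h(F_P^l)|\le\eta_l/2$, and a maximiser for $h(X^l_P,\theta)$ is the centre of a cube that is $\theta$-high in $P$. Put
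\[
g^l_P(\theta)=h(F^l,\theta)-h(X^l_P,\theta),
\]
and take independent thresholds $a_l$, uniform on $[2\eta_l,3\eta_l]$. Then $W^l_P\subset\{g^l_P\le a_l\}$. If $\theta$ lies in the latter set for two cubes $P\ne P'$, then $|h(F^l_P)-h(F^l_{P'})|\le4\eta_l$. Conditioning on one of the two subtrees and using \eqref{slab}, we get for fixed $\theta$
\begin{equation}\label{mult}
\EE\#\{P:g^l_P(\theta)\le a_l\}\le1+C\eta_l^{1-s}.
\end{equation}
This proves the lemma for $d=1$, so let $d\ge2$.

Given a tuple counted by $N(\Theta;\WW)$, let $\theta$ minimise $|\theta|$ on $\bigcap_l\{g^l_{P_l}\le a_l\}$, and put $I=\{l:g^l_{P_l}(\theta)=a_l\}$. A Lipschitz image of $\Theta$ in $\R^d$ has measure zero, so a.s.\ $|I|\le d-1$. We claim that $\theta$ lies in a set of candidates determined by $(P_l)_{l\in I}$ and by the trees and thresholds indexed by $I$. The expected size of this set is $O_\delta(\eta^{-\delta})$ if $|I|\le d-2$, and $O(1)$ if $|I|=d-1$. The lemma follows from the claim by applying \eqref{mult} to the indices outside $I$ and summing over $I$ and $(P_l)_{l\in I}$.

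For $l\in I$, let $x_l\in X^l_{P_l}$ and $z_l\in F^l$ maximise the inner product with $\theta$. The convex set
\[
\{\tilde\theta\in\Theta:h(F^l,\tilde\theta)-\tilde\theta\cdot x_l\le a_l\text{ for all }l\in I\}
\]
contains $\theta$ and is contained in $\bigcap_{l\in I}\{g^l_{P_l}\le a_l\}$. The remaining constraints are strict at $\theta$. So $\theta$ is a local minimiser of the norm on this convex set, and hence its unique minimiser. Thus the $x_l$ determine $\theta$, and \eqref{subexp} gives the claim for $|I|\le d-2$.

For $|I|=d-1$, the candidates are the solutions of the system $g^l_{P_l}(\theta)=a_l$, $l\in I$. Lipschitz maps between spaces of equal dimension preserve null sets, and by the area formula their critical values form a null set. So a.s., at every solution, the convex functions $h(F^l,\cdot)$ and $h(X^l_{P_l},\cdot)$ are differentiable and the Jacobian matrix is invertible. The rows of this matrix are $z_l'-x_l'$. Let $\varsigma$ be its least singular value, and define $k\ge1$ by $2dM^{-k}<\varsigma\le2dM^{1-k}$. Since $a_l>\eta_l/2$, the point $z_l$ is the endpoint of a ray through some $P_l'\ne P_l$. Label the solution by $k$, by the cubes of level $k$ on these rays, and by the cubes of level $\min\{k,k_l\}$ containing the $x_l$.

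The label determines the solution. Indeed, let $\tilde\theta$ be a solution with the same label and with maximisers $\tilde z_l,\tilde x_l$. The difference $h(F^l,\tilde\theta)-h(F^l,\theta)$ lies between $z_l\cdot(\tilde\theta-\theta)$ and $\tilde z_l\cdot(\tilde\theta-\theta)$, and similarly for $X^l_{P_l}$. Therefore
\[
|(z_l'-x_l')\cdot(\tilde\theta'-\theta')|\le2\sqrt dM^{-k}|\tilde\theta-\theta|\qquad(l\in I).
\]
By the choice of $k$, this forces $\tilde\theta=\theta$.

It remains to count labels. For fixed $(P_l')$, the $2d-2$ cubes of a label lie in different subtrees. These are independent once we remove the conditioning on non-extinction, which costs a constant factor. Each cube is high in its ancestor of level one. Since $\varsigma\lesssim M^{-k}$, the matrix formed in the same way from the centres of these cubes has a row within $O(M^{-k})$ of the span of its other rows. So the cube of some $z_l$ lies within $O(M^{-k})$ of a hyperplane determined by the other $2d-3$ cubes. By \eqref{subexp} and \eqref{slab}, the expected number of labels is at most $C\sum_ke^{o(k)}m^k<\infty$.
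\end{proof}

We can now bound $u_n$ for large $n$. Put $J=\lceil\frac2{1-s}\log_Mn\rceil$ and $\eta_j=\frac18M^{-1-\min\{j,J\}}$. Every exposed cube then has $\omega^+(Q)\ne\varnothing$. Put $T_j=j^2$ for $j<J$ and $T_j=n$ for $j\ge J$, and let $j_0$ be a large constant.

Independently of $E$, form a list $\WW$ that contains $\tau_j$ independent $\eta_j$-covers for each $j_0\le j\le J$. Here the $\tau_j$ are independent geometric variables on $\{0,1,\dots\}$ with means $T_j$. They satisfy
\begin{equation}\label{geom}
\EE f(\tau_j+1)\le(1+1/T_j)\,\EE f(\tau_j),\qquad\EE(1+a)^{\tau_j}=(1-aT_j)^{-1}
\end{equation}
for $f\ge0$ and $0\le a<1/T_j$. Let $G_j=\EE\sum_{Q\in\QQ_j}N(\omega(Q);\WW)$. The sum $\sum_{j=j_0}^JT_j$ is $O(n)$, and $\sum_{j=j_0}^JT_j\eta_j^{1-s}$ is as small as we please when $j_0$ and $n$ are large. Choose $\delta$ so that $\eta_J^{-\delta}\lesssim n$. Lemma \ref{iid}, the Cauchy--Schwarz inequality and \eqref{geom} give $G_0\lesssim n^{d-1}$.

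Let $W^Q$ be the $\eta_j$-cover defined by the subtree of a surviving $Q\in\QQ_j$. The sets $\omega(Q')$ of its children are the intersections of $\omega(Q)$ with the members of $W^Q$. Hence
\begin{equation}\label{incr}
G_{j+1}-G_j=\EE\sum_{Q\in\QQ_j}D(\omega(Q);\WW,W^Q),
\end{equation}
and $G_j\le G_{j+1}\le M^dG_j$. We enlarge $\omega(Q)$ in \eqref{incr} to $\omega^+(Q)$, which is independent of $W^Q$. Then we apply \eqref{res} to $\phi(\omega)=\EE D(\omega;\WW,W)$, where $W$ is an independent $\eta_j$-cover. For $j\ge j_0$, the first part of \eqref{geom} gives $\EE\sum_{\QQ_i}\phi(\omega(Q))\le G_i/T_j$. Thus
\[
G_{j+1}-G_j\le\frac C{T_j}\sum_{i\le j}m^{j-i}G_i\lesssim\frac{G_j}{T_j}.
\]
Since $\sum_{j_0\le j<n}1/T_j$ is bounded, $G_n\lesssim G_0\lesssim n^{d-1}$. A last application of \eqref{res}, with $\phi(\omega)=\mathbf1[\omega\ne\varnothing]$, gives $u_n\lesssim G_n\lesssim n^{d-1}$.

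\subsection{The case $s=1$}
Here $d\ge2$, and \eqref{slab} gives no decay. Let $\chi(\theta,k)$ be the probability that two distinct surviving cubes $P,P'\in\QQ_1$ satisfy $|h(E_P,\theta)-h(E_{P'},\theta)|\le M^{-k}$.

\begin{lemma}\label{ties}
Let $s=1$ and $\theta\in\Theta$. There is $c_1=c_1(d,M)>0$ such that
\begin{enumerate}
\item $\chi(\theta,k)\lesssim e^{-c_1(k-L)}$ if $M^{-L-1}\le|\theta'|_\infty\le M^{-L}$ and $k\ge L$;
\item $\chi(\theta,k)\lesssim(k+1)^{-2}$ if $|\theta'|_\infty\le M^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After conditioning on one subtree and rescaling the other, it suffices to bound $\PP(|h(E,\theta)-t|\le M^{1-k})$ uniformly in $t$. On this event, some $Q\in\QQ_k$ within $O(M^{-k})$ of the hyperplane $\theta\cdot z=t$ is $\theta$-high. Suppose that $f$ of the cubes $Q_1,\dots,Q_k$ are inner. None of the corresponding siblings $Q_i+M^{-i}e_1$ can be tall, so $Q$ is $\theta$-high with probability at most $p^k(1-c_0)^f$.

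The first coordinates of the cubes near the hyperplane lie in $O(1)$ intervals of level $L$. Each first coordinate is shared by $O(M^{k(d-2)+L})$ of these cubes. As $p=M^{1-d}$, the total probability is
\[
\lesssim p^kM^{k(d-2)+L}(M-c_0)^{k-L}=(1-c_0/M)^{k-L}.
\]

(2) Replacing $\theta$ by $e_1$ changes the heights by $O(M^{-k})$. Associate to each cube of level $k$ the word formed by the first coordinates of its $k$ digits. Let $\pi(w)$ be the probability that $w$ is the lexicographically largest word of a surviving cube. By the Cauchy--Schwarz inequality, $\chi(\theta,k)\lesssim\sum_{|w|=k}\pi(w)^2$.

Put $q=1-\sigma$, $b=M-1$, $\psi(t)=(1-p+pt)^{M^{d-1}}$ and $\gamma=\psi(q)<1$. For $0\le a\le b$, let $\psi_a=\gamma^{b-a}\psi$, and put $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_k}$. By induction, $\psi_w(1)$ is the probability that no surviving cube has a word $>w$, and $\psi_w(q)$ is the probability that none has a word $\ge w$. So $\pi(w)$ is the length of $\psi_w(I)$, where $I=[q,1]$. The intervals $\psi_a(I)$ tile $I$, and $\psi_a'\le\gamma^{b-a}$ on $I$. The function $\psi$ generates a critical Galton--Watson process of finite variance. Kolmogorov's estimate for its survival probability \cite[Section I.9]{AN} gives $\pi(b^\ell)\lesssim1/(\ell+1)$.

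For $a<b$, the intervals $\psi_{b^ja}(I)$, $j\ge0$, do not overlap. Since $\log\psi'$ is Lipschitz on $I$, the maps $\psi_{b^ja}$ have uniformly bounded distortion. In particular, $\sum_j|\psi_{b^ja}(I')|\lesssim|I'|$ for intervals $I'\subset I$. A word $v$ not ending in $b$ is a concatenation of blocks $b^ja$, each of which contracts by a factor at most $\gamma$. So the successive images of $I$ in the composition $\psi_v$ have bounded total length, and $\psi_v$ has bounded distortion too. Therefore
\[
\pi(vw)\lesssim\pi(v)\pi(w)\qquad\text{if $v$ does not end in $b$.}
\]

A word of length $k$ with $f$ letters other than $b$ has the form $vb^\ell w$, where $\ell=\lfloor k/(f+1)\rfloor$ and $v$ does not end in $b$. Splitting also after the first letter of $w$ other than $b$, if there is one, we get $\pi(vb^\ell w)\lesssim\gamma^f/(\ell+1)$. The words $v$ with a given number of letters other than $b$ have non-overlapping intervals. So the total mass of the words under consideration is at most $\sum_v\pi(vb^\ell)\lesssim(f+1)/(\ell+1)$. Hence
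\[
\sum_{|w|=k}\pi(w)^2\lesssim\sum_f\gamma^f(f+1)^3(k+1)^{-2}\lesssim(k+1)^{-2}.\qedhere
\]
\end{proof}

Put $J=\lceil2c_1^{-1}\log n\rceil$. Divide $\Theta$ into the regions $M^{-L-1}\le|\theta'|_\infty\le M^{-L}$ for $0\le L<n$, and the region $|\theta'|_\infty\le M^{-n}$, for which we set $L=n$. In the region of index $L$, take an $\ell^1$-net of mesh $\frac18M^{-1-L-J}$, and use the tolerances $\eta_j=\frac14M^{-1-\min\{j,L+J\}}$. There are $n^{O(1)}$ net points in all. If $Q\in\QQ_n$ is exposed, then some net point lies in the corresponding $\omega^+(Q)$.

Fix a net point $\theta$, and let $G_j$ be the expected number of surviving $Q\in\QQ_j$ with $\theta\in\omega(Q)$. As in \eqref{incr}, we have $G_j\le G_{j+1}\le M^dG_j$. Also, \eqref{res} with $\phi(\omega)=\mathbf1[\theta\in\omega]$ gives
\[
G_{j+1}-G_j\lesssim\chi(\theta,\min\{j,L+J\})\,(j+1)\,G_j .
\]
By Lemma \ref{ties}, $G_{j+1}/G_j$ is at most $1+C/(j+1)$ for $j\le L$, and at most $1+C/n$ for $L+J\le j<n$. The remaining levels contribute a factor of at most $M^{dJ}$. So $G_n\le n^{O(1)}$. Applying \eqref{res} once more and summing over the net, we get $u_n\lesssim n^C$.

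\subsection{The lower bound}
Now $s$ is arbitrary. Retained cubes touching the face $\{z_1=1\}$ are extreme, so $v_n\ge m^n$.

To prove $v_n\gtrsim n^{d-1}$, we reverse the comparison with independent covers. In the definitions of $\omega(Q)$ and of covers, replace $\Theta$ by $\Theta_0=\{1\}\times[\frac12,2]^{d-1}$ and take all tolerances to be zero. Then $\omega(Q)=\{\theta\in\Theta_0:h(E_Q)=h(E)\}$. This set lies between
\[
\omega_0(Q)=\{\theta\in\Theta_0:h(E^Q)\le\min_{z\in Q}\theta\cdot z\}\quad\text{and}\quad\omega_1(Q)=\{\theta\in\Theta_0:h(E^Q)\le h(Q)\},
\]
neither of which depends on the subtree of $Q$.

Call the child with digit $(M-1,\dots,M-1)$ the \emph{top} child, and fix $K$ with $M^K\ge4d$. If a retained $Q$ is not a top child, resample its top sibling. With a fixed positive probability, the only surviving descendant of that sibling $K$ levels down is the cube $Q''$ reached through top children. Then $\min_{z\in Q''}\theta\cdot z\ge h(P,\theta)$ on $\Theta_0$ for all the other children $P$ of the parent of $Q$. So the new $\omega_0(Q'')$ contains the old $\omega_1(Q)$. A top child is kept with probability $p<1$. The proof of Lemma \ref{resample}, with $p$ in place of $m$, now gives after summing over levels
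\begin{equation}\label{reverse}
\sum_{j\le n}\EE\sum_{Q\in\QQ_j}\phi(\omega(Q))\le C\sum_{j\le n+K}\EE\sum_{Q\in\QQ_j}\phi(\omega_0(Q))
\end{equation}
for nonnegative increasing $\phi$. Both inner sums run over surviving cubes.

Let $\WW$ be a list of $t$ independent covers, and put $G_j(t)=\EE\sum_{\QQ_j}N(\omega(Q);\WW)$. Take $\phi(\omega)=\EE D(\omega;\WW,W)$. The $j$th term on the left of \eqref{reverse} is $G_j(t+1)-G_j(t)$. By \eqref{incr}, the $j$th term on the right is at most $G_{j+1}(t)-G_j(t)$. Write $\Sigma_n(t)=\sum_{j\le n}G_j(t)$. Since $G_j(t)$ is nondecreasing in $j$, there is an integer $C'$ such that
\[
\Sigma_n(t+1)\le\Sigma_n(t)+CG_{n+K+1}(t)\le\Sigma_{n+C'}(t).
\]
Iterating, we get $(n+1)G_0(n)\le\Sigma_n(n)\le\Sigma_{(C'+1)n}(0)$, and hence $G_0(n)\lesssim G_{(C'+1)n}(0)$. As $G_j(0)\le v_j$, it remains to show that $G_0(n)\gtrsim n^{d-1}$. This is clear for $d=1$.

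For $2\le k\le d$, say that a tree has \emph{type $k$} if it has exactly two surviving children $P,P'$, with digits $e_k$ and $e_1$, and the function $h(E_P,\theta)-h(E_{P'},\theta)$ is negative on the face $\theta_k=\frac12$ of $\Theta_0$ and positive on the face $\theta_k=2$. The sign conditions hold when $E_P$ and $E_{P'}$ are close to $e_k/M$ and $e_1/M$, so each type has positive probability.

Suppose that $n_k$ of the $n$ covers have type $k$, and choose any integers $1\le r_k\le n_k$. Let $f_k(\theta)$ be the $r_k$th largest of the $n_k$ differences of type $k$. The function $f_k$ is continuous and has opposite signs on the two faces above. By the Poincar\'e--Miranda theorem \cite{Ku}, such functions $f_2,\dots,f_d$ have a common zero. At this zero, we may choose $P$ in exactly $r_k$ covers of type $k$ and $P'$ in the other covers of that type. Different vectors $(r_k)$ give different tuples, so $N(\Theta_0;\WW)\ge n_2\cdots n_d$. The expectation of this product is $\gtrsim n^{d-1}$ for $n\ge d$. This completes the proof of Proposition \ref{count}.

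\section{Further remarks}\label{S5}

\emph{a)} The sets in \cite[Theorems 2 and 3]{CORS} are defined by strict inequalities. Each lies between two of our sets with arbitrarily close parameters, so Theorems \ref{T2} and \ref{T3} hold for them as well.

\emph{b)} At the single value $p=M^{1-d}$, Theorem \ref{T2} does not determine the logarithmic factor. The proof shows that this amounts to finding the exact order of $u_n$ and $v_n$.

\emph{c)} Theorems \ref{T1}--\ref{T3} show that both spectra are continuous at the endpoints of their intervals. In the interior we have proved only one-sided continuity, so countably many jumps are not excluded.

\emph{d)} We have treated only the homogeneous model. Section \ref{S4} uses the fact that all cubes are kept with the same probability, and we make no claim about the more general random sets of \cite[Section 4]{CORS}.

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.
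\bibitem{AN} K. B. Athreya and P. E. Ney, \emph{Branching processes}, Springer, 1972.
\bibitem{BJ} A. Berlinkov and E. J\"arvenp\"a\"a, Porosities of Mandelbrot percolation, \emph{J. Theoret. Probab.} 32 (2019); arXiv:1606.08655.
\bibitem{CORS} C. Chen, T. Ojala, E. Rossi and V. Suomala, Fractal percolation, porosity, and dimension, \emph{J. Theoret. Probab.} 30 (2017); arXiv:1508.05244.
\bibitem{CG} J. T. Cox and P. S. Griffin, How porous is the graph of Brownian motion?, \emph{Trans. Amer. Math. Soc.} 325 (1991), 119--140.
\bibitem{FP} A. Ferguson and M. Pollicott, Escape rates for Gibbs measures, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 961--988.
\bibitem{JJM} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a and R. D. Mauldin, Deterministic and random aspects of porosities, \emph{Discrete Contin. Dyn. Syst.} 8 (2002), 121--136.
\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, Sur certaines martingales de Benoit Mandelbrot, \emph{Adv. Math.} 22 (1976), 131--145.
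\bibitem{KT} I. Kolossv\'ary and S. Troscheit, Recent progress on fractal percolation, arXiv:2508.08150.
\bibitem{Ku} W. Kulpa, The Poincar\'e--Miranda theorem, \emph{Amer. Math. Monthly} 104 (1997), 545--550.
\bibitem{Mat} J. Matou\v sek, \emph{Lectures on discrete geometry}, Springer, 2002.
\end{thebibliography}
\end{document}
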